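\documentclass[11pt,a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}{Definition}
\theoremstyle{remark}\newtheorem*{example}{Example}
\theoremstyle{remark}\newtheorem*{remark}{Remark}

\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\Syn}{\mathcal S}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\SI}{\Sigma}
\newcommand{\PX}{\mathsf X}
\newcommand{\PZ}{\mathsf Z}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\cro}{\mathrm{cr}}

\begin{document}

\title{Decoding surface codes of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
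Maximum likelihood decoding of a surface code of genus $g$ amounts to finding the largest of $2^{2g}$ Ising partition functions, each of which is a linear combination
of $2^{2g}$ Pfaffians. We show that the failure probability of this decoder can be matched up to a factor $1+\e$ in time polynomial in the size of the code and in $1/\e$,
whatever the genus and the strength of the noise. The algorithm is deterministic for independent phase flips, and randomized for coherent rotations. In the first case,
$2g+1$ Pfaffians already give a factor $2$. In particular, hyperbolic codes of constant rate can be decoded efficiently up to their maximum likelihood thresholds.
We also simulate the coherent model in polynomial time, and prove that exact maximum likelihood decoding is NP-hard when the genus is unbounded.
\end{abstract}

\maketitle


\section{Introduction}
\label{sec:intro}

Kitaev's construction~\cite{Kit} turns a graph with $n$ edges, cellularly embedded in an orientable surface of genus $g$, into a quantum code storing $2g$ logical qubits in $n$ physical ones.
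Dennis, Kitaev, Landahl and Preskill~\cite{DKLP} observed that the best way to correct independent phase flips in such a code is to compare $2^{2g}$ partition functions
of a random bond Ising model, one for each homology class of errors, and to select the largest. This is the {\em maximum likelihood decoder\/}.
The usual efficient substitute, minimum weight matching, finds the most likely error instead of the most likely class, and is not optimal.

When the genus is small, the problem is solved by free fermions. Bravyi, Suchara and Vargo~\cite{BSV} gave an exact polynomial time decoder for the planar code, and Bazzi~\cite{Baz}
gave one for the toric code. Free fermions also apply to {\em coherent\/} noise, where each qubit undergoes a rotation and the Ising couplings become complex. This was found by
Bravyi, Englbrecht, K\"onig and Peard~\cite{BEKP}, extended to all planar graphs by Venn and B\'eri~\cite{V-B}, and used to study maximum likelihood decoding in~\cite{VBB,DWDZ}.
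In higher genus, there is a formula with $2^{2g}$ Pfaffians~\cite{G-L,Tes,C-R,L-M,Cim}, which Goff and Raussendorf~\cite{G-R} applied to surface codes.
But the genus of a code of constant rate, such as the hyperbolic codes of~\cite{FML,B-T}, is proportional to $n$. There are then exponentially many classes to compare,
and the formula for each of them has exponentially many terms.

Recent progress on this problem has come from Markov chains. Tobias, Breuckmann and Placke~\cite{TBP} proposed to sample errors with a given syndrome by the worm algorithm,
and argued heuristically that this is efficient below threshold. These errors correspond to the perfect matchings of an auxiliary graph~\cite{Fis}. By standard reductions,
the approximation scheme for perfect matchings since obtained by OpenAI~\cite{OAI} (see also~\cite{Liu}) therefore gives a {\em randomized\/} near-optimal decoder for independent phase flips,
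even with faulty measurements. Such methods need non-negative weights, and say nothing about coherent noise. We know of no earlier polynomial time decoder that is near-optimal in unbounded
genus and is either deterministic or applicable to coherent noise.

\medskip

In this paper, we give decoders of both kinds. They run in time polynomial in the size of the input and in $1/\e$, and satisfy
\[
\mathrm{Prob}(\text{failure})\le(1+\e)\,\mathrm{Prob}(\text{failure of maximum likelihood})
\]
conditionally on each syndrome (Theorem~\ref{thm:main}). The surface is arbitrary, possibly non-orientable, and the noise may have any strength and vary from qubit to qubit. We assume
perfect syndrome measurements and Pauli corrections. The decoder is deterministic for independent phase flips, and randomized for coherent rotations.
For the latter, we can also sample the syndrome and estimate the optimal fidelity in polynomial time (Theorem~\ref{thm:sim}).
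Finally, the factor $1+\e$ cannot be removed: it is NP-hard to find the most likely class, or even a class whose probability is within a factor $2^{n^{1-\gamma}}$ of the largest one
(Theorem~\ref{thm:hard}).

The idea is to avoid summing the Pfaffians. They are indexed by the spin structures on the surface, and each of them is a sum of all the partition functions, with signs given by a quadratic form.
As a function of the spin structure, the Pfaffian is therefore a Fourier transform of the vector whose largest entry we seek. The failure probability can only be small
if this entry carries a sizeable part of the norm of the vector, and such entries can be located from a few values of the Fourier transform.

Neither of these two ingredients is new. The Pfaffian identity is that of Loebl--Masbaum~\cite{L-M} and Cimasoni~\cite{Cim}, and the search for large Fourier coefficients goes back to
Goldreich--Levin~\cite{GoL} and Kushilevitz--Mansour~\cite{K-M}. Our contribution is to combine them. We include short proofs of both, since we need explicit versions that allow
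complex weights and non-orientable surfaces.

\medskip

Section~\ref{sec:result} contains the definitions and the statements. In Section~\ref{sec:Pf}, we express the Fourier coefficients as Pfaffians, and deduce the simplest decoder.
The other two are constructed in Section~\ref{sec:sparse}. Section~\ref{sec:sim} deals with the simulation of coherent noise, and Section~\ref{sec:hard} with hardness.


\section{Statement of the results}
\label{sec:result}

Let $G$ be a finite connected graph, cellularly embedded in a closed surface $\SI$. Loops and multiple edges are allowed. We write $E$ for the set of edges and $n$ for its cardinality,
and we identify subsets of $E$ with chains in $C_1=\Z_2^E$. Let $Z_1\subset C_1$ be the space of cycles, $B_1\subset Z_1$ the span of the boundaries of the faces,
and $\Syn=\partial C_1$ the space of {\em syndromes\/}. We denote by $k$ the dimension of $H_1(\SI;\Z_2)=Z_1/B_1$, so that $k=2g$ if $\SI$ is orientable of genus $g$, and we assume $k\ge 1$.

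Fix a linear map $C_1\to\Z_2^k$, $c\mapsto[c]$, which vanishes on $B_1$ and induces an isomorphism $Z_1/B_1\to\Z_2^k$. We call $[c]$ the {\em class\/} of $c$.
The map $c\mapsto(\partial c,[c])$ identifies $C_1/B_1$ with $\Syn\times\Z_2^k$. Finally, give each edge two weights $w_e(0),w_e(1)\in\Q(i)$, and set $w(c)=\prod_{e\in E}w_e(c_e)$.

\begin{definition}
\label{def:A}
The {\em partial partition functions\/} associated to $s\in\Syn$ are the numbers
\[
A_s(\alpha)=\sum_{\partial c=s,\;[c]=\alpha}w(c),\qquad\alpha\in\Z_2^k.
\]
We write $\|A_s\|_1=\sum_\alpha|A_s(\alpha)|$ and $\|A_s\|_2^2=\sum_\alpha|A_s(\alpha)|^2$.
\end{definition}

Let us recall how they arise in error correction. The surface code has one qubit on each edge, with Pauli operators $\PX_e$ and $\PZ_e$. Set $\PZ^c=\prod_{e\in c}\PZ_e$.
The code space, of dimension $2^k$, consists of the vectors fixed by all the $\PZ^\beta$ with $\beta\in B_1$, and by the operators $\prod_{e\,:\,v\in\partial e}\PX_e$ attached to the vertices $v$.
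After an error $\PZ^c$, measuring the vertex operators reveals $s=\partial c$. A {\em decoder\/} receives $G\subset\SI$, the weights and $s$, and returns a class $\alpha$.
One then applies $\PZ^{c'}$ for some chain $c'$ with $\partial c'=s$ and $[c']=\alpha$. We consider two noise models.

For {\em stochastic noise\/}, each $\PZ_e$ is applied independently with a rational probability $p_e$. Take $w_e(0)=1-p_e$ and $w_e(1)=p_e$. The syndrome $s$ has probability $\|A_s\|_1$, and
conditionally on $s$, the class $\alpha$ succeeds with probability
\[
\pi_s(\alpha)=A_s(\alpha)/\|A_s\|_1.
\]

For {\em coherent noise\/}, the operator $\prod_e\exp(i\theta_e\PZ_e)$ is applied, with $\cos\theta_e$ and $\sin\theta_e$ rational. It is equal to $\sum_cw(c)\PZ^c$, where $w_e(0)=\cos\theta_e$
and $w_e(1)=i\sin\theta_e$. Success is measured by the entanglement fidelity, as in~\cite{DWDZ}. That is, we start from a maximally entangled state $\Omega$ of the code space with a reference system,
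and ask for the probability of finding the system in the state $\Omega$ at the end. The vectors $\PZ^c\Omega$ with $c\in C_1/B_1$ are orthonormal. Hence, the syndrome $s$ has probability $\|A_s\|_2^2$,
and conditionally on $s$, the class $\alpha$ succeeds with probability
\[
\pi_s(\alpha)=|A_s(\alpha)|^2/\|A_s\|_2^2.
\]

In both models, the maximum likelihood decoder maximizes $|A_s(\alpha)|$. Its conditional failure probability is
\[
f_s=1-\max_\alpha\pi_s(\alpha).
\]
We can now state our main result. All rational numbers are written in binary, and no running time hides any dependence on the surface.

\begin{theorem}
\label{thm:main}
Let $\e\in(0,1]$. There are decoders with the following properties, for every embedded graph $G\subset\SI$ and conditionally on every syndrome $s$ of positive probability.
\begin{enumerate}
\item For stochastic noise, a deterministic decoder computes $k+1$ Pfaffians of size $2n$ and fails with probability at most $2f_s$. It returns the most likely class whenever $f_s<1/2$.
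\item For stochastic noise, a deterministic decoder fails with probability at most $(1+\e)f_s$.
\item For coherent noise, a randomized decoder fails with probability at most $(1+\e)f_s$.
\end{enumerate}
All three run in time polynomial in the size of the input and in $1/\e$.
\end{theorem}

These bounds are multiplicative, so they remain sharp when the failure probability is exponentially small. Averaging over $s$ gives the following consequence.

\begin{corollary}
For both noise models and any family of surface codes, the threshold and the error exponent of maximum likelihood decoding are attained by a polynomial time decoder.\qed
\end{corollary}

\begin{example}
Suppose that $\SI$ is tiled by pentagons, with four of them around each vertex. There are $n/2$ vertices and $2n/5$ faces, so $k=n/10+2$. The first decoder reaches the maximum likelihood threshold of
these hyperbolic codes with $n/10+3$ Pfaffians, while the formula for a single $A_s(\alpha)$ involves $2^{n/10+2}$ of them.
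\end{example}

\begin{remark}
Independent bit flips are treated in the same way on the dual graph. Since the combined failure probability has the form $f+(1-f)f'$, the factors $2$ and $1+\e$ persist when
bit flips and phase flips occur independently of each other. One may also leave holes in $\SI$, by letting $B_1$ be spanned by only some of the face boundaries. The proofs are unchanged.
\end{remark}

Parts (ii) and (iii) rest on a statement that holds for arbitrary complex weights.

\begin{theorem}
\label{thm:sparse}
Given $G\subset\SI$, weights in $\Q(i)$, a syndrome $s$ and $\eta,\delta\in(0,1)$, one can compute the list of non-zero values of a function $\widetilde A\colon\Z_2^k\to\Q(i)$ such that
\begin{enumerate}
\item $\max_\alpha|\widetilde A(\alpha)-A_s(\alpha)|\le\eta\|A_s\|_1$, deterministically, from $O(k^3\eta^{-2})$ Pfaffians of size $2n$; or
\item $\max_\alpha|\widetilde A(\alpha)-A_s(\alpha)|\le\eta\|A_s\|_2$ with probability at least $1-\delta$, from $O(k^2\eta^{-2}(k+\log\frac1\delta))$ such Pfaffians.
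\end{enumerate}
The running time is polynomial in the size of the input, $1/\eta$ and $\log\frac1\delta$.
\end{theorem}

To find the threshold of a code numerically, one also has to simulate the noise. This is trivial in the stochastic model. In the coherent one, we have the following result,
where the algorithm may toss coins with rational bias.

\begin{theorem}
\label{thm:sim}
For coherent noise on any $G\subset\SI$, one can sample the syndrome distribution $s\mapsto\|A_s\|_2^2$ exactly in polynomial time. Moreover, the optimal fidelity
\[
P=\sum_{s\in\Syn}\max_\alpha|A_s(\alpha)|^2
\]
can be estimated to within $\pm\e$, with probability at least $3/4$, in time polynomial in the size of the input and in $1/\e$.
\end{theorem}

Our last result shows that the success probability, unlike the failure probability, cannot be approximated multiplicatively. Hardness was known for general stabilizer codes~\cite{I-P}, and for
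the planar code under general Pauli noise depending on the qubit~\cite{F-M}. Here the noise is as simple as possible, and the difficulty comes from the embedded graph.

\begin{theorem}
\label{thm:hard}
Fix a rational $p\in(0,1/2)$ and $\gamma\in(0,1)$, and consider stochastic noise with all $p_e$ equal to $p$. Given a graph cellularly embedded in a closed orientable surface and a syndrome $s$,
it is NP-hard to find a class $\alpha$ with
\[
A_s(\alpha)\ge 2^{-n^{1-\gamma}}\max_\beta A_s(\beta).
\]
\end{theorem}

Distinct values of $\pi_s$ differ by at least $D^{-n}$, where $D$ is the denominator of $p$. Hence, unless $\mathrm{P}=\mathrm{NP}$, the running time in Theorem~\ref{thm:main}(ii) cannot be made
polynomial in $\log\frac1\e$.


\section{Pfaffians as Fourier coefficients}
\label{sec:Pf}

In this section, we show that a Fourier transform of $A_s$ can be evaluated at any point with one Pfaffian. For $s=0$ and $\SI$ orientable, this is the identity
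between Pfaffians, square roots of Kac-Ward determinants and twisted partition functions in~\cite[Sections 3.1 and 4.3]{Cim}; see also~\cite{L-M,G-R}.
The matrix is of the type introduced by Kasteleyn~\cite{Kas}, and fourth roots of unity take care of non-orientable surfaces as in~\cite{Tes,Cim09}.

\subsection{A quadratic form}
\label{sub:q}

The embedding is given in the usual combinatorial way~\cite{M-T}. A local orientation at each vertex orders the adjacent half-edges cyclically, and $T\subset E$ is the set of {\em twisted\/} edges,
along which the local orientations at the two ends disagree. Number the half-edges $1,\dots,2n$ so that those at each vertex are consecutive and appear in their cyclic order.
Let $h_e<h'_e$ be the two halves of $e$.

Let us say that two distinct edges $e,f$ {\em cross\/} if exactly one half of $f$ lies between $h_e$ and $h'_e$. This relation is symmetric. For any chain $c$ and any edge $e$, we have
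\begin{equation}
\label{equ:between}
\#\{f\in c\,|\,f\text{ crosses }e\}\equiv\#\{\text{half-edges $h$ of $c$}\,|\,h_e<h<h'_e\}\pmod 2.
\end{equation}
Let $\cro(c)$ be the number of unordered crossing pairs in $c$, and define
\begin{align*}
Q(c)&=2\,\cro(c)+|c\cap T|\in\Z_4,\\
b(c,c')&=\#\{(e,f)\in c\times c'\,|\,e\text{ crosses }f\}+|c\cap c'\cap T|\in\Z_2.
\end{align*}
The form $b$ is symmetric and bilinear. Expanding $\cro(c+c')$ modulo $2$, and using $|(c+c')\cap T|=|c\cap T|+|c'\cap T|-2|c\cap c'\cap T|$, we get
\begin{equation}
\label{equ:Q}
Q(c+c')=Q(c)+Q(c')+2\,b(c,c').
\end{equation}

\begin{lemma}
\label{lemma:rad}
If $\beta\in B_1$ and $\xi\in Z_1$, then $b(\beta,\xi)=0$.
\end{lemma}
\begin{proof}
For $0\le j\le 2n$, let $\nu(j)\in\Z_2$ be the parity of the number of half-edges $h\le j$ of $\xi$. Each half-edge $h$ has a corner before it and a corner after it in the cyclic order.
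Label these corners by $\nu(h-1)$ and $\nu(h)$, respectively. This is consistent: since $\xi$ is even at every vertex, the corner between the last and the first half-edge of a vertex
receives the label $0$ from both of them.

Each of the two sides of an edge $e$ joins two corners. If $e$ is not twisted, a side joins the corner before one half of $e$ to the corner after the other. The sum of the two labels is then
$\nu(h_e)+\nu(h'_e-1)$ or $\nu(h_e-1)+\nu(h'_e)$, and both are equal to the right-hand side of~(\ref{equ:between}) for $c=\xi$. If $e$ is twisted, the sum is
$\nu(h_e)+\nu(h'_e)$ or $\nu(h_e-1)+\nu(h'_e-1)$, and both are equal to the same number plus $\xi_e$. In all cases, the sum is $b(e,\xi)$.
Adding these equalities along the boundary of a face, we count each of its corners twice. The lemma follows.
\end{proof}

By the lemma and Equation~(\ref{equ:Q}), the restriction of $Q$ to $B_1$ is a homomorphism to $\Z_4$. It is therefore of the form $2\ell$, with $\ell\colon B_1\to\Z_2$ linear.
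Extend $\ell$ to a linear form on $C_1$. On $Z_1$, the function $Q+2\ell$ is invariant under translation by $B_1$, so we can define $q\colon\Z_2^k\to\Z_4$ by
\[
q([\xi])=Q(\xi)+2\ell(\xi),\qquad\xi\in Z_1.
\]
In the same way, the restriction of $b$ to $Z_1$ induces a bilinear form $\bar b$ on $\Z_2^k$, and
\begin{equation}
\label{equ:q}
q(\alpha+\alpha')=q(\alpha)+q(\alpha')+2\,\bar b(\alpha,\alpha').
\end{equation}
The maps $\ell$, $q$ and $\bar b$ can be evaluated in polynomial time by linear algebra. (When $T$ is empty, $\bar b$ is the intersection form, and $q/2$ is the quadratic form that Johnson~\cite{Joh}
associates to a spin structure. We shall not need this fact.)

\subsection{The Pfaffian identity}
\label{sub:Pf}

For $s\in\Syn$ and $\f\in\Z_2^k$, set
\begin{equation}
\label{equ:F}
F_s(\f)=\sum_{\alpha\in\Z_2^k}(-1)^{\f\cdot\alpha}a_s(\alpha),\quad\text{where}\quad a_s(\alpha)=i^{q(\alpha)}A_s(\alpha)
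\end{equation}
and $\f\cdot\alpha=\sum_j\f_j\alpha_j$. Choose a chain $c$ with $\partial c=s$ and $[c]=0$, and put
\[
x_e=i^{|\{e\}\cap T|}(-1)^{\ell(e)+\f\cdot[e]}\,w_e(1+c_e),\qquad y_e=w_e(c_e).
\]

\begin{definition}
\label{def:M}
Set $d_{h_e}=x_e$ and $d_{h'_e}=1$. Let $M_s^\f=M'+M''$ be the sum of the two skew-symmetric matrices of size $2n$ whose coefficients above the diagonal are
\begin{align*}
M'_{h,h'}&=\begin{cases}d_hd_{h'}&\text{if $h$ and $h'$ are at the same vertex;}\\0&\text{otherwise,}\end{cases}\\
M''_{h,h'}&=\begin{cases}y_e&\text{if $(h,h')=(h_e,h'_e)$;}\\0&\text{otherwise.}\end{cases}
\end{align*}
\end{definition}

\begin{proposition}
\label{prop:Pf}
For all $s$ and $\f$, we have $F_s(\f)=(-1)^{\cro(E)}\,\Pf(M_s^\f)$.
\end{proposition}
\begin{proof}
The Pfaffian is the sum, over all pairings of $\{1,\dots,2n\}$, of the product of the corresponding coefficients above the diagonal, with a sign given by the parity of the number of crossings of the pairing.
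Expand each coefficient as $M'_{h,h'}+M''_{h,h'}$. A term is then given by a subset $\xi\subset E$, such that the edges outside $\xi$ give the pairs taken from $M''$, together with a pairing of the half-edges of $\xi$
at each vertex. In particular, $\xi$ must be a cycle. The product of the coefficients is $\prod_{e\in\xi}x_e\prod_{e\notin\xi}y_e$.

There are three kinds of crossings. Those between two pairs from $M''$ number $\cro(E\setminus\xi)$. By~(\ref{equ:between}), the number of those between a pair from $M''$ and a pair from $M'$ has the parity
of the number of crossings between $E\setminus\xi$ and $\xi$. These two kinds together contribute the sign $(-1)^{\cro(E)-\cro(\xi)}$. Finally, two pairs from $M'$ can only cross if they are at the same vertex.
The sum of the signs of all pairings of $2j$ ordered points is $1$: pairing the first point with the $t$-th contributes a factor $(-1)^t$, we have $\sum_{t=2}^{2j}(-1)^t=1$, and one concludes by induction.
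Therefore,
\begin{align*}
(-1)^{\cro(E)}\,\Pf(M_s^\f)&=\sum_{\xi\in Z_1}(-1)^{\cro(\xi)}\prod_{e\in\xi}x_e\prod_{e\notin\xi}y_e\\
&=\sum_{\xi\in Z_1}i^{Q(\xi)+2\ell(\xi)}(-1)^{\f\cdot[\xi]}\,w(c+\xi).
\end{align*}
The chains $c+\xi$ are exactly those with boundary $s$, and $[c+\xi]=[\xi]$. Hence, the last sum is $F_s(\f)$.
\end{proof}

Pfaffians over $\Q(i)$ can be computed exactly in polynomial time by skew-symmetric Gaussian elimination. So the same is true of each value $F_s(\f)$.

\subsection{Decoding with $k+1$ Pfaffians}
\label{sub:simple}

From now on, $u_1,\dots,u_k$ denotes the standard basis of $\Z_2^k$, and $u_0=0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The decoder computes $F_s(u_0),\dots,F_s(u_k)$, and returns the class whose $j$-th coordinate is $0$ if and only if
\[
|F_s(u_0)+F_s(u_j)|>|F_s(u_0)-F_s(u_j)|.
\]
(When $T$ is empty, this asks whether two real Pfaffians have the same sign.) By~(\ref{equ:F}), the two sides are twice the moduli of $\sum_{\alpha_j=0}a_s(\alpha)$ and of $\sum_{\alpha_j=1}a_s(\alpha)$.
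Assume that $f_s<1/2$, and let $\alpha^*$ be the most likely class. The modulus of the sum containing $a_s(\alpha^*)$ exceeds the modulus of the other one by at least
\[
A_s(\alpha^*)-\sum_{\alpha\neq\alpha^*}A_s(\alpha)>0.
\]
So the decoder returns $\alpha^*$. If $f_s\ge 1/2$, the bound $2f_s$ holds for any decoder.
\end{proof}


\section{Finding the large partition functions}
\label{sec:sparse}

The argument above needs one class to outweigh all the others together. To get back to this situation, we split $\Z_2^k$ into the fibers of a linear map, and decode in each fiber.
This is a standard approach to sparse Fourier transforms; see~\cite{GoL,K-M}, and Cheraghchi--Indyk~\cite{C-I} for deterministic algorithms with a better dependence on $\eta$.
Throughout this section, $s$ is fixed, and we write $a=a_s$ and $F=F_s$. As $a=i^qA_s$, it is enough to approximate $a$.

\subsection{Probes}
\label{sub:probes}

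A {\em probe\/} is a pair $(L,\f)$, where $L\colon\Z_2^k\to\Z_2^m$ is linear and $\f\in\Z_2^k$. For $y\in\Z_2^m$ and $0\le j\le k$, orthogonality of characters gives
\[
S_j(y):=\sum_{L\beta=y}(-1)^{(\f+u_j)\cdot\beta}a(\beta)=2^{-m}\sum_{v\in\Z_2^m}(-1)^{v\cdot y}F(\f+u_j+L^{\top}v).
\]
So all these sums are obtained from $(k+1)2^m$ Pfaffians. For any class $\alpha$, we have
\begin{equation}
\label{equ:S}
S_j(L\alpha)=(-1)^{(\f+u_j)\cdot\alpha}\big(a(\alpha)+N_j(\alpha)\big),
\end{equation}
where
\[
N_j(\alpha)=\sum_{\beta\neq\alpha,\;L\beta=L\alpha}(-1)^{(\f+u_j)\cdot(\alpha+\beta)}a(\beta).
\]
We call the probe {\em $\tau$-good for $\alpha$\/} if $|N_j(\alpha)|\le\tau/2$ for all $0\le j\le k$.

Given a list of $R$ probes, define a function $\tilde a$ as follows. For each probe and each $y$ with $S_0(y)\neq 0$, form the {\em candidate\/} whose $j$-th coordinate is $0$ if and only if
$\mathrm{Re}\big(S_j(y)\overline{S_0(y)}\big)>0$. If $\alpha$ is a candidate, the real and imaginary parts of $\tilde a(\alpha)$ are the medians, over all the probes, of those of
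$(-1)^{\f\cdot\alpha}S_0(L\alpha)$. (By median, we mean the $\lceil R/2\rceil$-th smallest value.) If $\alpha$ is not a candidate, set $\tilde a(\alpha)=0$.
There are at most $R2^m$ candidates, so this takes time polynomial in $R$, $2^m$ and the size of the input.

\begin{lemma}
\label{lemma:probes}
Let $\tau\ge0$, and assume that for each $\alpha\in\Z_2^k$, more than half of the probes are $\tau$-good for $\alpha$. Then $|\tilde a(\alpha)-a(\alpha)|\le\tau$ for all $\alpha$.
\end{lemma}
\begin{proof}
Let $\alpha$ be a candidate. By~(\ref{equ:S}), more than half of the numbers $(-1)^{\f\cdot\alpha}S_0(L\alpha)$ are within $\tau/2$ of $a(\alpha)$. So both medians are correct to within $\tau/2$,
and $|\tilde a(\alpha)-a(\alpha)|\le\tau$.

It remains to show that any $\alpha$ with $|a(\alpha)|>\tau$ is a candidate. Take a probe that is $\tau$-good for $\alpha$. Since $|N_j(\alpha)|<|a(\alpha)|/2$, the numbers $a(\alpha)+N_j(\alpha)$ are non-zero,
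and their arguments are within $\pi/6$ of the argument of $a(\alpha)$. By~(\ref{equ:S}), the real part of $S_j(L\alpha)\overline{S_0(L\alpha)}$ is then non-zero, with sign $(-1)^{\alpha_j}$.
Hence, the candidate formed from this probe and $y=L\alpha$ is $\alpha$.
\end{proof}

Note that the construction of $\tilde a$ does not involve $\tau$. This matters, as the algorithm does not know the norms of $a$.

\subsection{Proof of Theorem~\ref{thm:sparse}}
\label{sub:choice}

We may assume $a\neq0$. In both cases, we choose probes satisfying the hypothesis of Lemma~\ref{lemma:probes}, and return $\widetilde A=i^{-q}\tilde a$.

For (i), set $\tau=\eta\|a\|_1$, and let $m$ be minimal with $2^m\ge 6k/\eta$. Identify $\Z_2^m$ with the field $\mathbb F$ of order $2^m$, which can be constructed by exhaustive search in time polynomial in $2^m$.
We use the $2^m$ probes $(L_t,0)$ with $t\in\mathbb F$, where
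\[
L_t(\alpha)=\alpha_1+\alpha_2t+\dots+\alpha_kt^{k-1}.
\]
If $\beta\neq\alpha$, then $L_t\beta=L_t\alpha$ for fewer than $k$ values of $t$. Hence, for fixed $\alpha$, the average over $t$ of
\[
\sum_{\beta\neq\alpha,\;L_t\beta=L_t\alpha}|a(\beta)|
\]
is at most $k2^{-m}\|a\|_1\le\tau/6$. This sum bounds every $|N_j(\alpha)|$. By Markov's inequality, at least two thirds of the probes are $\tau$-good for $\alpha$.
The number of Pfaffians is $(k+1)4^m=O(k^3\eta^{-2})$.

For (ii), set $\tau=\eta\|a\|_2$, and let $m$ be minimal with $2^m\ge 16(k+1)/\eta^2$. We use $R=\lceil 8(k+\log\frac1\delta)\rceil$ independent probes, in which $L$ and $\f$ are independent and uniform.
Fix $\alpha$. Averaging over $\f$ removes the cross terms in $|N_j(\alpha)|^2$, and each $\beta\neq\alpha$ satisfies $L\beta=L\alpha$ with probability $2^{-m}$. Therefore,
\[
\E\,|N_j(\alpha)|^2\le 2^{-m}\|a\|_2^2.
\]
By Markov's inequality and a union bound over $j$, a probe fails to be $\tau$-good for $\alpha$ with probability at most $4(k+1)2^{-m}\eta^{-2}\le 1/4$.
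By Hoeffding's inequality, the probability that at least half of the probes fail is at most $\exp(-R/8)\le2^{-k}\delta$. A union bound over the $2^k$ classes shows that the hypothesis of the lemma
holds with probability at least $1-\delta$. The number of Pfaffians is $(k+1)2^mR$, as claimed.\qed

\subsection{The decoders}
\label{sub:dec}

It remains to turn these additive estimates into a multiplicative one. The point is that they can only mislead the decoder when two classes are nearly tied, in which case $f_s$ is large.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
Set $\eta=\e/32$. Compute $\widetilde A$ by Theorem~\ref{thm:sparse}(i) for stochastic noise, and by Theorem~\ref{thm:sparse}(ii) for coherent noise, with $\delta$ chosen below.
The decoder returns a class $\hat\alpha$ maximizing $|\widetilde A|$. Let $\alpha^*$ maximize $|A_s|$, and let $\|\cdot\|$ be the relevant norm. If the estimate of Theorem~\ref{thm:sparse} holds, then
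\[
|A_s(\hat\alpha)|\ge|\widetilde A(\hat\alpha)|-\eta\|A_s\|\ge|\widetilde A(\alpha^*)|-\eta\|A_s\|\ge|A_s(\alpha^*)|-2\eta\|A_s\|.
\]
In both models, it follows that
\begin{equation}
\label{equ:add}
\pi_s(\hat\alpha)\ge\pi_s(\alpha^*)-4\eta.
\end{equation}
If $\hat\alpha=\alpha^*$, the failure probability is $f_s$. Otherwise, $f_s\ge\pi_s(\hat\alpha)\ge 1-f_s-4\eta$, so $f_s\ge1/4$ and
\[
1-\pi_s(\hat\alpha)\le f_s+4\eta\le(1+16\eta)f_s=(1+\e/2)f_s.
\]
This proves (ii).

For (iii), let $D$ be the product of the denominators of all the $\cos\theta_e$ and $\sin\theta_e$, and take $\delta=\e D^{-2}/2$. Then $\log\frac1\delta$ is polynomially bounded,
and the failure probability is at most $(1+\e/2)f_s+\delta$. The values of $A_s$ lie in $D^{-1}\Z[i]$, and $\|A_s\|_2\le1$. So if $f_s>0$, then $f_s\ge D^{-2}$, and we are done.
If $f_s=0$, then $a$ is supported on $\alpha^*$. For any choice of the probes, $\alpha^*$ is then the only candidate and $\tilde a=a$, so the decoder never fails.
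\end{proof}


\section{Simulation of coherent noise}
\label{sec:sim}

We now prove Theorem~\ref{thm:sim}. By Parseval's identity,
\[
\mu(s,\f)=2^{-k}|F_s(\f)|^2
\]
is a probability measure on $\Syn\times\Z_2^k$ whose first marginal is the syndrome distribution. Its advantage over this marginal is that each of its values is given by one Pfaffian.

\subsection{Sampling the syndrome}
\label{sub:sample}

We sample $\mu$ by the gate-by-gate method of Bravyi, Gosset and Liu~\cite{BGL}, applied in what is essentially the basis of code states found by Goff and Raussendorf~\cite{G-R}.

Order the edges $e_1,\dots,e_n$. Let $A^t$, $F^t$ and $\mu^t$ be the functions on $\Syn\times\Z_2^k$ obtained by setting the angles of $e_{t+1},\dots,e_n$ to zero.
Then $A^0$ is the indicator function of $(0,0)$, so $\mu^0$ is uniform on $\{0\}\times\Z_2^k$, while $\mu^n=\mu$. For $e=e_t$, we have
\[
A^t=(\cos\theta_e+i\sin\theta_e\,\Theta)A^{t-1},
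\]
where $\Theta$ is the translation by $(\partial e,[e])$. This operator is unitary, because $\Theta$ is a self-adjoint involution.
Let $\psi\in\Z_2^k$ be defined by $\psi\cdot\alpha=\bar b([e],\alpha)$. Equation~(\ref{equ:q}) and the substitution $\alpha\mapsto\alpha+[e]$ give
\[
\sum_\alpha(-1)^{\f\cdot\alpha}i^{q(\alpha)}A^{t-1}_{s+\partial e}(\alpha+[e])=i^{q([e])}(-1)^{\f\cdot[e]}F^{t-1}_{s+\partial e}(\f+\psi).
\]
The map $A\mapsto 2^{-k/2}F$ is unitary as well. Hence, $F^t$ is the image of $F^{t-1}$ under a unitary matrix which is block diagonal, the blocks being the orbits of the involution
$(s,\f)\mapsto(s+\partial e,\f+\psi)$. It follows that $\mu^t$ and $\mu^{t-1}$ give the same mass to each orbit.

A sample of $\mu^{t-1}$ is therefore turned into a sample of $\mu^t$ by drawing a new point of its orbit, with probability proportional to $|F^t|^2$.
By Proposition~\ref{prop:Pf}, this takes at most two Pfaffians. So $\mu$ is sampled exactly with at most $2n$ Pfaffians.

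\subsection{Estimating the fidelity}
\label{sub:fid}

Assume $\e\le1$, and set $\eta=\e/7$, $N=\lceil32/\eta^2\rceil$ and $\delta=1/(8N)$. Draw $(s,\f)$ from $\mu$. Run the algorithm of Theorem~\ref{thm:sparse}(ii) on $s$ with fresh random probes,
let $\hat\alpha$ maximize $|\tilde a|$, and put
\[
X=(-1)^{\f\cdot\hat\alpha}\,\tilde a(\hat\alpha)/F_s(\f).
\]
Our estimate is the real part of the mean of $N$ independent copies of $X$.

Condition on $s$ and on the probes. Then $\f$ has law $2^{-k}|F_s(\f)|^2/\|a_s\|_2^2$. By Fourier inversion, the conditional expectation of $X$ is
\[
\frac{\tilde a(\hat\alpha)}{\|a_s\|_2^2}\;2^{-k}\sum_\f(-1)^{\f\cdot\hat\alpha}\,\overline{F_s(\f)}=\frac{\tilde a(\hat\alpha)\,\overline{a_s(\hat\alpha)}}{\|a_s\|_2^2},
\]
and the conditional expectation of $|X|^2$ is at most $|\tilde a(\hat\alpha)|^2/\|a_s\|_2^2$. Consider the event that the estimate of Theorem~\ref{thm:sparse}(ii) holds. It depends only on $s$ and on the probes.
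On this event, the first expectation is within $\eta$ of $\pi_s(\hat\alpha)$, hence within $5\eta$ of $\max_\alpha\pi_s(\alpha)$ by~(\ref{equ:add}), and the second is at most $4$.

Let $Y$ be equal to $X$ on this event, and to $0$ elsewhere. Since $P$ is the mean of $\max_\alpha\pi_s(\alpha)$, we get $|\E Y-P|\le5\eta+\delta\le6\eta$ and $\E|Y|^2\le4$.
By Chebyshev's inequality, the mean of the $N$ copies of $Y$ is within $\eta$ of $\E Y$ with probability at least $7/8$. With probability at least $1-N\delta=7/8$, all these copies agree with those of $X$.
So the estimate is within $7\eta=\e$ of $P$ with probability at least $3/4$, and Theorem~\ref{thm:sim} is proved.\qed


\section{Hardness of exact decoding}
\label{sec:hard}

This last section is devoted to Theorem~\ref{thm:hard}. We shall use the following theorem of Berlekamp, McEliece and van Tilborg~\cite{BMT}: given a matrix $H\in\Z_2^{m\times r}$ and a vector $t$ in its image,
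it is NP-hard to find a solution of $Hy=t$ whose Hamming weight $|y|$ is minimal. We may assume that $H$ has no zero row.

\subsection{Passing to the dual graph}
\label{sub:dual}

We construct $G$ as the dual of an embedded graph $K$. The vertices of $G$ are the faces of $K$, the syndrome $\partial c$ records the parity of $c$ along each of these faces, and $B_1$ is the space of cuts of $K$.
Set $z=1-2p$, so that $w_e(c_e)=\frac12(1+(-1)^{c_e}z)$. Every cut comes from exactly two spin configurations $\sigma\colon V(K)\to\{\pm1\}$. Hence, up to a positive factor independent of $c$,
the number $A_{\partial c}([c])$ is equal to
\[
I_K(c)=\E_\sigma\prod_e\big(1+(-1)^{c_e}z_e\,\sigma(e)\big).
\]
Here $\sigma$ is uniform, $\sigma(e)$ is the product of the spins at the two ends of $e$, and all the {\em couplings\/} $z_e$ are equal to $z$.

If an edge is subdivided into a path of length $L$, averaging over the inner spins turns this path into a single edge with coupling $z^L$, carrying the sum of the values of $c$ along the path.
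The syndrome also depends only on this sum. We may therefore use couplings $z_e=z^{L_e}$, provided we count $n=\sum_eL_e$ qubits.

\subsection{Encoding a linear system}
\label{sub:block}

Take $r$ triangles with one common vertex $o$, and replace each of their sides by a {\em bundle\/} of $m$ parallel edges, numbered from $1$ to $m$. Call this graph $K_0$. Give all its edges the coupling $x=z^L$,
where $L$ is minimal with
\[
x\le\frac{1}{2(r+1)m^3}.
\]
For $1\le j\le m$, let $W_j$ be the closed walk from $o$ that goes once around each triangle $l$ with $H_{jl}=1$, using the edges numbered $j$. No edge is used twice by these walks.
Call a chain $c$ on $K_0$ {\em admissible\/} if its parity along $W_j$ is $t_j$ for all $j$, and {\em regular\/} if it is constant on each bundle. A regular chain defines a vector $y(c)\in\Z_2^r$,
whose $l$-th coordinate is the sum of the three values around the $l$-th triangle. Every vector arises in this way, and a regular chain $c$ is admissible if and only if $Hy(c)=t$.

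Let us say that $c$ is {\em optimal\/} if it is regular and $y(c)$ is a solution of minimal weight.

\begin{lemma}
\label{lemma:block}
The function $I_{K_0}$ takes the same value $I_*>0$ on all the optimal chains. On any other admissible chain, it is at most $(1-x^3)I_*$.
\end{lemma}
\begin{proof}
The product of the factors of a bundle has the form $u+v\,\sigma(e)$, where $u$ and $v$ are the sums of $\prod(-1)^{c_e}x$ over the even and the odd subsets of the bundle, respectively.
Since the triangles only share the vertex $o$, the number $I_{K_0}(c)$ is the product over the triangles of the positive numbers $u_1u_2u_3+v_1v_2v_3$, where the indices refer to the three sides.

Let $(U,V)$ be the value of $(u,v)$ when $c$ vanishes on the bundle. Then $V/U=\tanh(m\operatorname{artanh}x)$ lies between $x$ and $mx$. Hence, $\rho=(U^3-V^3)/(U^3+V^3)$ satisfies
$1-2m^3x^3\le\rho\le1-x^3$. By the choice of $x$,
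\begin{equation}
\label{equ:rho}
\rho^{r+1}\ge1-2(r+1)m^3x^3\ge1-x^2.
\end{equation}
If $c$ is equal to $1$ on a bundle, then $(u,v)=(U,-V)$. So for a regular chain,
\[
I_{K_0}(c)=\rho^{|y(c)|}\,I_{K_0}(0).
\]
If $c$ is not constant on a bundle, two of the factors of this bundle multiply to $1-x^2$, and therefore $|u|\le(1-x^2)U$ and $|v|\le(1-x^2)V$. So for a chain which is not regular,
Equation~(\ref{equ:rho}) gives
\[
I_{K_0}(c)\le(1-x^2)\,I_{K_0}(0)\le\rho^{r+1}I_{K_0}(0).
\]
As the minimal weight is at most $r$, every admissible chain which is not optimal has value at most $\rho I_*$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}
\label{sub:hard}

Glue $N$ copies of $K_0$ at the vertex $o$, with $N$ to be chosen below. We first embed the resulting graph so that the $mN$ copies of the walks $W_j$ bound faces.
Each passage of one of these walks through a vertex gives a pair of half-edges, one incoming and one outgoing, and these pairs are disjoint. Choose cyclic orders in which each outgoing half-edge
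immediately follows the corresponding incoming one. In the orientable surface defined by these orders, each walk bounds a face.

There is at least one other face, since the walks use at most one side of each edge, and there are at most $6mrN$ other faces. As long as there are two of them, add an edge from a corner of the first
to a corner of the second. This adds a handle, merges the two faces, and leaves all the others unchanged. We end up with an embedded graph $K$ whose faces are those bounded by the walks, and exactly one more.
Give the added edges the coupling $z^{L'}$, where $L'$ is minimal with $z^{L'}\le1/(24mrN)$.

Let $s$ take the value $t_j$ on the face of each copy of $W_j$, and on the last face, the value which makes the total even. Since the total of $\partial c$ is always even,
we have $\partial c=s$ if and only if the restrictions $c^1,\dots,c^N$ of $c$ to the copies of $K_0$ are all admissible. For any $\sigma$, the product of the factors of the added edges
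lies between $3/4$ and $3/2$. Therefore,
\[
\frac34\prod_{\kappa=1}^NI_{K_0}(c^\kappa)\le I_K(c)\le\frac32\prod_{\kappa=1}^NI_{K_0}(c^\kappa).
\]
By Lemma~\ref{lemma:block}, if $\partial c=s$ and none of the $c^\kappa$ is optimal, then
\begin{equation}
\label{equ:gap}
A_s([c])\le2(1-x^3)^N\max_\beta A_s(\beta)\le2\exp(-Nx^3)\max_\beta A_s(\beta).
\end{equation}

Now set $M=2mr$ and $N=M^C$, where $C=\lceil11/\gamma\rceil$. We have $x\ge zM^{-3}$, so $Nx^3\ge z^3M^{C-9}$. On the other hand, $n\le3mrNL+6mrNL'$, which is at most $M^{C+2}$ for large $M$.
Since $(C+2)(1-\gamma)<C-9$, the factor $2\exp(-Nx^3)$ in~(\ref{equ:gap}) is smaller than $2^{-n^{1-\gamma}}$ as soon as $M$ exceeds a constant depending on $p$ and $\gamma$. Smaller instances can be solved directly.

Given a class $\alpha$ as in the theorem, compute a chain $c$ with $\partial c=s$ and $[c]=\alpha$. By~(\ref{equ:gap}), one of the $c^\kappa$ is optimal. Hence, the lightest of the vectors $y(c^\kappa)$
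with $c^\kappa$ regular is a solution of $Hy=t$ of minimal weight. The whole reduction takes polynomial time, and the theorem is proved.\qed


\begin{thebibliography}{99}

\bibitem{Baz}
L.~Bazzi, \emph{Improved decoding algorithms for surface codes under independent bit-flip and phase-flip errors}, arXiv:2601.00972 (2026).

\bibitem{BMT}
E.~R. Berlekamp, R.~J. McEliece and H.~C.~A. van Tilborg, \emph{On the inherent intractability of certain coding problems}, IEEE Trans. Inform. Theory \textbf{24} (1978), 384--386.

\bibitem{BEKP}
S.~Bravyi, M.~Englbrecht, R.~K\"onig and N.~Peard, \emph{Correcting coherent errors with surface codes}, npj Quantum Inf. \textbf{4} (2018), 55.

\bibitem{BGL}
S.~Bravyi, D.~Gosset and Y.~Liu, \emph{How to simulate quantum measurement without computing marginals}, Phys. Rev. Lett. \textbf{128} (2022), 220503.

\bibitem{BSV}
S.~Bravyi, M.~Suchara and A.~Vargo, \emph{Efficient algorithms for maximum likelihood decoding in the surface code}, Phys. Rev. A \textbf{90} (2014), 032326.

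\bibitem{B-T}
N.~P. Breuckmann and B.~M. Terhal, \emph{Constructions and noise threshold of hyperbolic surface codes}, IEEE Trans. Inform. Theory \textbf{62} (2016), 3731--3744.

\bibitem{C-I}
M.~Cheraghchi and P.~Indyk, \emph{Nearly optimal deterministic algorithm for sparse Walsh-Hadamard transform}, ACM Trans. Algorithms \textbf{13} (2017), Art. 34.

\bibitem{Cim09}
D.~Cimasoni, \emph{Dimers on graphs in non-orientable surfaces}, Lett. Math. Phys. \textbf{87} (2009), 149--179.

\bibitem{Cim}
D.~Cimasoni, \emph{A generalized Kac-Ward formula}, J. Stat. Mech. (2010), P07023; arXiv:1004.3158.

\bibitem{C-R}
D.~Cimasoni and N.~Reshetikhin, \emph{Dimers on surface graphs and spin structures. I}, Comm. Math. Phys. \textbf{275} (2007), 187--208.

\bibitem{DWDZ}
X.-D. Dai, Z.-Q. Wan, X.~Dai and G.-Y. Zhu, \emph{Surface codes with coherent errors: optimal decoding and finite-size crossovers}, arXiv:2611.13098 (2026).

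\bibitem{DKLP}
E.~Dennis, A.~Kitaev, A.~Landahl and J.~Preskill, \emph{Topological quantum memory}, J. Math. Phys. \textbf{43} (2002), 4452--4505.

\bibitem{F-M}
A.~Fischer and A.~Miyake, \emph{Hardness results for decoding the surface code with Pauli noise}, Quantum \textbf{8} (2024), 1511.

\bibitem{Fis}
M.~E. Fisher, \emph{On the dimer solution of planar Ising models}, J. Math. Phys. \textbf{7} (1966), 1776--1781.

\bibitem{FML}
M.~H. Freedman, D.~A. Meyer and F.~Luo, \emph{$\Z_2$-systolic freedom and quantum codes}, Mathematics of quantum computation, Chapman \& Hall/CRC, 2002, 287--320.

\bibitem{G-L}
A.~Galluccio and M.~Loebl, \emph{On the theory of Pfaffian orientations. I. Perfect matchings and permanents}, Electron. J. Combin. \textbf{6} (1999), R6.

\bibitem{G-R}
L.~Goff and R.~Raussendorf, \emph{Classical simulation of measurement-based quantum computation on higher-genus surface-code states}, Phys. Rev. A \textbf{86} (2012), 042301.

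\bibitem{GoL}
O.~Goldreich and L.~A. Levin, \emph{A hard-core predicate for all one-way functions}, Proc. 21st ACM Symposium on Theory of Computing (1989), 25--32.

\bibitem{I-P}
P.~Iyer and D.~Poulin, \emph{Hardness of decoding quantum stabilizer codes}, IEEE Trans. Inform. Theory \textbf{61} (2015), 5209--5223.

\bibitem{Joh}
D.~Johnson, \emph{Spin structures and quadratic forms on surfaces}, J. London Math. Soc. (2) \textbf{22} (1980), 365--373.

\bibitem{Kas}
P.~W. Kasteleyn, \emph{Dimer statistics and phase transitions}, J. Math. Phys. \textbf{4} (1963), 287--293.

\bibitem{Kit}
A.~Yu. Kitaev, \emph{Fault-tolerant quantum computation by anyons}, Ann. Physics \textbf{303} (2003), 2--30.

\bibitem{K-M}
E.~Kushilevitz and Y.~Mansour, \emph{Learning decision trees using the Fourier spectrum}, SIAM J. Comput. \textbf{22} (1993), 1331--1348.

\bibitem{Liu}
C.~Liu and B.~Meng, \emph{A simplified proof of the FPRAS for counting perfect matchings}, arXiv:2610.26803 (2026).

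\bibitem{L-M}
M.~Loebl and G.~Masbaum, \emph{On the optimality of the Arf invariant formula for graph polynomials}, Adv. Math. \textbf{226} (2011), 332--349.

\bibitem{M-T}
B.~Mohar and C.~Thomassen, \emph{Graphs on surfaces}, Johns Hopkins University Press, 2001.

\bibitem{OAI}
OpenAI, \emph{A fully polynomial randomized approximation scheme for perfect matchings in general graphs}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem{Tes}
G.~Tesler, \emph{Matchings in graphs on non-orientable surfaces}, J. Combin. Theory Ser. B \textbf{78} (2000), 198--231.

\bibitem{TBP}
Z.~Tobias, N.~P. Breuckmann and B.~Placke, \emph{Optimal decoding with the worm}, arXiv:2603.05428 (2026).

\bibitem{VBB}
F.~Venn, J.~Behrends and B.~B\'eri, \emph{Coherent-error threshold for surface codes from Majorana delocalization}, Phys. Rev. Lett. \textbf{131} (2023), 060603.

\bibitem{V-B}
F.~Venn and B.~B\'eri, \emph{Error-correction and noise-decoherence thresholds for coherent errors in planar-graph surface codes}, Phys. Rev. Research \textbf{2} (2020), 043412.

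\end{thebibliography}

\end{document}
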